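\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Semi-infinite paths of the Radial Spanning Tree\\ in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the semi-infinite paths of the radial spanning tree of a Poisson point process in $\R^d$, $d\geq3$, and exhibit a transition between dimensions $3$ and $4$. The number of crossings of the sphere of radius $r$ by these paths has exact order $r\log r$ if $d=3$, and $r^{d-2}$ if $d\geq4$. When $d=3$, a deterministic direction is almost surely that of exactly one semi-infinite path, but the directions with infinitely many paths form a set of Hausdorff dimension $2$. When $d\geq4$, uniqueness fails everywhere: almost surely, every direction is that of a continuum of semi-infinite paths. Those with a deterministic direction cross the sphere of radius $r$ at $r^{(d-3)/2+o(1)}$ points.
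\end{abstract}

\noindent\textbf{Keywords:} stochastic geometry; radial spanning tree; semi-infinite path; coalescence; exceptional direction

\noindent\textbf{AMS:} 60D05, 60K35

\section{Introduction}

This paper deals with the ends of the \textit{Radial Spanning Tree} (RST) of Baccelli and Bordenave \cite{BB}. Let $N$ be a Poisson point process (PPP) of intensity $1$ in $\R^d$, let $O$ be the origin, and write $B(x,r)$ for an open Euclidean ball. The \textit{ancestor} $\A(x)$ of $x\in\R^d\setminus\{O\}$ is the point of $(N\cup\{O\})\cap B(O,|x|)$ nearest to $x$, ties being broken lexicographically. The RST is the tree on $N\cup\{O\}$ with edges $[X,\A(X)]$, $X\in N$.

A \textit{semi-infinite path} is a sequence of vertices $(X_n)_{n\geq0}$ with $X_0=O$ and $\A(X_{n+1})=X_n$. Let $\Sp$ be the unit sphere and $\hat x=x/|x|$. The path has \textit{direction} $u\in\Sp$ if $\hat X_n\to u$. We denote by $\chi_r$ the number of edges $[X,\A(X)]$ with $|\A(X)|<r\leq|X|$ that belong to a semi-infinite path, and by $\chi_r(u)$ the number of those that belong to a semi-infinite path with direction $u$.

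The basic description of these paths comes from the straightness criterion of Howard and Newman \cite{HN}. It was obtained in \cite{BB} for $d=2$, and by Garcia-Sanchez \cite{GS2} for all $d\geq 2$.

\begin{thm}[\cite{BB,GS2}]\label{thm:known}
Almost surely, each semi-infinite path has a direction, each $u\in\Sp$ is the direction of some semi-infinite path, and the directions shared by several paths are dense in $\Sp$.
\end{thm}

Two questions remain: how many semi-infinite paths are there, and how many of them have the same direction? In the plane, Baccelli, Coupier and Tran \cite{BCT} proved that $\E\chi_r=o(r)$, that a deterministic direction a.s. carries a single path, and that only countably many directions carry more. The first bound was improved to $o(r^{3/4+\eps})$ in \cite{CSST}, by the method of \cite{C}. These arguments depend on planarity. In hyperbolic space, uniqueness in a deterministic direction holds in all dimensions \cite{CFT}. For the Euclidean RST with $d\geq3$, we know of no result on either question beyond Theorem \ref{thm:known}. We answer both for every $d\geq3$.

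\medskip
We first find the order of growth of $\chi_r$. In expectation and in probability, it is
\[
\psi(r)=r\log r\quad(d=3),\qquad\qquad \psi(r)=r^{d-2}\quad(d\geq4)
\]
(Theorem \ref{thm:count}).

We then consider the paths with a given direction. The uniqueness theorem of \cite{BCT} remains true for $d=3$ (Theorem \ref{thm:unique}) and is false for all $d\geq4$. In the latter case, a.s. \textit{every} direction carries a continuum of paths, and $\chi_r(u)=r^{(d-3)/2+o(1)}$ a.s. for deterministic $u$ (Theorem \ref{thm:many}). The threshold is the same as for the Directed Spanning Forest, the local limit of the RST, which is connected if and only if $d\leq3$ \cite{CT,GS1}. That result concerns paths with fixed starting points rather than paths coming from infinity, and we do not use it.

Lastly, dimension $3$ also differs from the plane: the directions that carry infinitely many paths form a set of full Hausdorff dimension (Theorem \ref{thm:exc}).

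\medskip
Several ideas are borrowed. The exploration of paths with a history set is that of \cite{CSST}. Our control of the history and our use of symmetry at renewal times adapt the approach of \cite{GS1,GS2}; we need versions for two radial paths, and prove them in full. The pairing argument behind the upper bound on $\chi_r$ goes back to the work of Bramson and Griffeath \cite{BG} on coalescing random walks. Our Lyapunov functions are in the tradition of Lamperti \cite{L}, as are those of \cite{GS1}.

Section \ref{sec:count} is devoted to $\chi_r$, Section \ref{sec:dir} to the paths with a given direction, and Section \ref{sec:exc} to exceptional directions. The estimates on one and two paths used in these sections are proved in Section \ref{sec:est}. Section \ref{sec:open} lists open questions, and a geometric lemma is left to the appendix.

Throughout, $d\geq3$ and $m=d-1$. The positive constants $c,C$ may depend on $d$ and on fixed exponents. A quantity is \textit{negligible}, or $O(r^{-\infty})$, if it is $O(r^{-k})$ for all $k$. We often use $|\hat a-\hat b|\leq2|a-b|/|a|$. We also use the Burkholder and Rosenthal inequalities (see \cite{P}): if $(D_i)$ are martingale differences in a Hilbert space, $p\geq2$ and $M^*=\sup_n|D_1+\dots+D_n|$, then
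\begin{equation}\label{eq:burk}
\|M^*\|_p^2\leq C_p\sum_i\|D_i\|_p^2,\qquad
\|M^*\|_p^p\leq C_p\,\E\Big(\sum_i\E(|D_i|^2\mid\FF_{i-1})\Big)^{p/2}+C_p\sum_i\E|D_i|^p .
\end{equation}

\section{Growth of the number of semi-infinite paths}\label{sec:count}

\begin{thm}\label{thm:count}
For all large $r$,
\[
\E\chi_r\leq C\psi(r)\qquad\text{and}\qquad\E(1/\chi_r)\leq C/\psi(r).
\]
In particular $\E\chi_r\asymp\psi(r)$, and both $\chi_r/\psi(r)$ and its inverse are tight as $r\to\infty$.
\end{thm}

The idea is that the directions of paths followed towards $O$ behave like coalescing random walks on the $m$-dimensional sphere. Two paths at distance $\ell$ merge within a radial distance $\ell^2$ with probability of order
\[
\varphi(\ell)=1/\log\ell\quad(d=3),\qquad\qquad\varphi(\ell)=\ell^{2-m}\quad(d\geq4).
\]
If there were many more than $\psi(r)$ semi-infinite paths, they could be grouped in close pairs, and too many of them would merge. Conversely, two paths coming from independent uniform directions merge outside $B(O,r)$ with probability $O(1/\psi(r))$, which forces $\chi_r$ to be large.

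\subsection{Truncated paths}

Fix a large constant $r_0$. For $|x|\geq r_0/2$, set
\[
\A^*(x)=\A(x)\ \text{ if }|\A(x)-x|<\log|x|,\qquad \A^*(x)=x-(\log|x|)\hat x\ \text{ otherwise}.
\]
This point depends only on $N\cap B(x,\log|x|)\cap B(O,|x|)$. The \textit{truncated path} $\Gamma_y$ is the sequence of iterates of $\A^*$ from $y$, stopped when the norm is at most $r_0$. For $r\geq2r_0$, let $\pi_r(y)$ be its first vertex in $B(O,r)$. Since $t-\log t$ is increasing, $|\pi_r(y)|\geq r-\log r$ when $|y|\geq r$, and $\pi_r(y)$ is measurable with respect to
\[
\mathcal G_r=\sigma\big(N\setminus B(O,r-\log r)\big).
\]

To record what has been seen along one or two paths, we use \textit{states} $S=(x_1,\dots,x_q;H)$, with $q\in\{1,2\}$. The $x_i$ are distinct points called \textit{walkers}, and $R=\max|x_i|$ is the \textit{level}. We require that $|x_i|\geq R-\log R$, and that the \textit{history} $H$ be a finite union of balls $B(z,\rho)$ with $|z|\geq R$ and $\rho\leq\log|z|$, none of which contains a walker.

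In a \textit{move}, a walker $x$ of largest norm jumps to the point $x'$ given by the rule $\A^*$ in $N\setminus H$, the other walker being an additional allowed target. The ball $B(x,|x'-x|)$ is then added to $H$. If $x'$ is the other walker, the two \textit{coalesce} and the process stops. Otherwise we obtain a new state. Given the past moves, the remaining points of $N$ in $B(O,R)\setminus H$ form a PPP (the usual stopping set property, see \cite{CSST,GS2}). Hence the states form a Markov chain, whose law is denoted by $\P_S$. A single walker follows a truncated path of $N\setminus H$, and we write $\pi_r$ for its first position in $B(O,r)$.

The next three statements are proved in Section \ref{sec:est}.

\begin{lem}\label{lem:fluct}
Let $S=(x;H)$ have level $R\geq r\geq2r_0$, and let $p\geq2$. Under $\P_S$, the maximum of $|\hat X-\hat x|$ over the positions $X$ of the walker with $|X|\geq r$ has $L^p$ norm at most
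\[
C_p\big(\sqrt{1/r-1/R}+r^{-1}\log^2r\big).
\]
\end{lem}

\begin{lem}\label{lem:good}
Let $0<\eps<1/4$. Let $\Omega_r$ be the event that, for every $y\in\R^d$ with $|y|\geq r$, we have $|\A(y)-y|<\log|y|$ and
\begin{equation}\label{eq:straight}
|\hat X-\hat y|\leq|X|^{\eps-1}\big(1+\min\{|y|-|X|,|X|\}\big)^{1/2}\quad\text{for all }X\in\Gamma_y\text{ with }|X|\geq r.
\end{equation}
Then $\P(\Omega_r^c)$ is negligible.
\end{lem}

Unless another value is specified, $\Omega_r$ is taken with $\eps=1/(2d)$.

\begin{prop}\label{prop:coal}
(i) Let $L\geq1$. For $R$ large and $R^{1/d}\leq\ell\leq\sqrt R$, start from any state of level $R$ with $|x_1-x_2|\leq L\ell$. With probability at least $c_L\varphi(\ell)$, the walkers coalesce at a point of norm at least $R-\ell^2/2$.

(ii) Let $r$ be large, and start from $(RU_1,RU_2;\emptyset)$ with $U_1,U_2$ independent and uniform on $\Sp$. Then
\[
\limsup_{R\to\infty}\P(\text{the walkers coalesce outside }B(O,r))\leq C/\psi(r).
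\]
\end{prop}

Let $\Xi_r$ be the set of points equal to $\pi_r(y_n)$ for all $n$, for some sequence $y_n\in N$ tending to infinity. Define $\Xi_r(u)$ by requiring in addition that $\hat y_n\to u$. Both sets are $\mathcal G_r$-measurable.

The smallest integer $\varrho\geq2r_0$ for which $\Omega_\varrho$ holds has moments of all orders. Both $\chi_r$ and the number of values of $\pi_r(y)$, for $|y|$ large, are at most the number of points of $N$ in $B(O,2\max\{r,\varrho\})$. So the RST is locally finite and
\begin{equation}\label{eq:apriori}
\|\chi_r\|_2+\|\#\Xi_r\|_2\leq Cr^d.
\end{equation}
It also follows that $\Xi_r=\pi_r(\Xi_R)$ and $\Xi_r(u)=\pi_r(\Xi_R(u))$ for $r\leq R$. In particular, the cardinalities are nondecreasing in $r$.

If $y_n\to\infty$ and $\hat y_n\to u$, a subsequence of the RST paths from $O$ to $y_n$ converges to a semi-infinite path, which has direction $u$ by \eqref{eq:straight}. Hence, on $\Omega_r$, the sets $\Xi_r$ and $\Xi_r(u)$ consist of the inner endpoints of the edges counted by $\chi_r$ and $\chi_r(u)$, and
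\begin{equation}\label{eq:compare}
\#\Xi_r\leq\chi_r\leq\#\Xi_{2r},\qquad\#\Xi_r(u)\leq\chi_r(u)\leq\#\Xi_{2r}(u).
\end{equation}

\subsection{The two bounds}

We need one more lemma, whose proof closes the section.

\begin{lem}\label{lem:loss}
Let $(Z_r)$ be either $(\Xi_r)$ or $(\Xi_r(u))$ for a fixed $u$. Let $P_r(h)$ be the maximal number of disjoint pairs of points of $Z_r$ at distance at most $h$. For $L\geq1$, $r$ large and $r^{1/d}\leq\ell\leq\sqrt r/2$,
\[
\E\#Z_r-\E\#Z_{r-\ell^2}\geq c_L\,\varphi(\ell)\,\E P_r(L\ell)-O(r^{-\infty}).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:count}]
\textbf{Step 1: upper bound.} Put $a(r)=\E\#\Xi_r$ and let $\delta>0$. Take $\ell=(\delta r/\log r)^{1/2}$ if $d=3$, and $\ell=(\delta r)^{1/m}$ if $d\geq4$. For $r$ large,
\[
(r/\ell)^m=\psi(r)/\delta\qquad\text{and}\qquad r\varphi(\ell)/\ell^2\geq1/\delta.
\]
For $s\in[r,2r]$, the shell $\{s-\log s\leq|x|<s\}$ is covered by $C(r/\ell)^m$ sets of diameter $\ell$. Therefore $2\E P_s(\ell)\geq a(r)-C\psi(r)/\delta$. Summing Lemma \ref{lem:loss} over the radii $s=r+i\ell^2$, $1\leq i\leq r/\ell^2$, gives
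\[
a(r)\leq C\psi(r)/\delta+C\delta\,(a(2r)+1),
\]
where $C$ does not depend on $\delta$. Choose $\delta$ so that $C\delta=2^{-d-1}$, and iterate. The remainder vanishes by \eqref{eq:apriori}, so $a(r)\leq C\psi(r)$. By \eqref{eq:apriori} and \eqref{eq:compare}, $\E\chi_r\leq a(2r)+o(1)$.

\textbf{Step 2: lower bound.} Follow the ancestors of $RU_1$ and $RU_2$, where $U_1,U_2$ are uniform and independent of each other and of $N$. Let $E_R$ be the event that the two lines enter $B(O,r)$ through the same edge. Finitely many edges enter $B(O,r)$. So, for $R$ large depending on $N$, both lines use one of the $\chi_r$ edges with infinitely many descendants, and $\P(E_R\mid N)\geq1/\chi_r$ by the Cauchy--Schwarz inequality.

On $\Omega_r\cap\{R|U_1-U_2|>\log R\}$, the walkers of Proposition \ref{prop:coal}(ii) follow these two lines outside $B(O,r)$. Fatou's lemma yields
\[
\E(1/\chi_r)\leq\liminf_{R\to\infty}\P(E_R)\leq C/\psi(r)+\P(\Omega_r^c).\qedhere
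\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:loss}]
Choose $P_r(L\ell)$ disjoint pairs in a $\mathcal G_r$-measurable way. Each pair whose two points have the same image under $\pi_{r-\ell^2}$ contributes one unit to $\#Z_r-\#Z_{r-\ell^2}$.

Condition on $\mathcal G_r$ and consider one pair $(y_1,y_2)$. Reveal these two truncated paths only, up to $x_i=\pi_{r-\log r}(y_i)$. Let $H$ be the union of the balls $B(X,|\A^*(X)-X|)$ associated with their steps. The points of $N$ in $B(O,r-\log r)$, other than $x_1$ and $x_2$, then form a PPP on the complement of $H$.

On $\Omega_{r/2}$, the $x_i$ belong to $N$, and $|x_i-y_i|\leq\ell/2$ by \eqref{eq:straight}. Thus $\Omega_{r/2}$ is contained in the following event, which is determined by what has been revealed: either $x_1=x_2$, or $(x_1,x_2;H)$ is a state with $|x_1-x_2|\leq(L+1)\ell$. In the second case we apply Proposition \ref{prop:coal}(i). The level is at least $r-2\log r$, and on $\Omega_{r/2}$ the walkers follow $\Gamma_{y_1}$ and $\Gamma_{y_2}$ down to radius $r/2$. Hence
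\[
\P\big(\pi_{r-\ell^2}(y_1)=\pi_{r-\ell^2}(y_2)\mid\mathcal G_r\big)\geq c_L\varphi(\ell)-2\P(\Omega_{r/2}^c\mid\mathcal G_r).
\]
Sum over the pairs and take expectations. The error term is negligible by \eqref{eq:apriori} and Lemma \ref{lem:good}.
\end{proof}

\section{Number of semi-infinite paths with a given direction}\label{sec:dir}

Fix $u\in\Sp$ and use Lemma \ref{lem:good} with an arbitrarily small $\eps$. On $\Omega_{r/2}$, each $x\in\Xi_r(u)$ satisfies $|\hat x-u|\leq Cr^{\eps-1/2}$. The law of $\Xi_r$ is invariant under rotations and $\E\#\Xi_r\leq C\psi(r)$, so
\begin{equation}\label{eq:dirbound}
\E\#\Xi_r(u)\leq r^{(d-3)/2+o(1)}.
\end{equation}

\subsection{Uniqueness in dimension three}

\begin{thm}\label{thm:unique}
Let $d=3$ and $u\in\Sp$. With probability one, exactly one semi-infinite path has direction $u$.
\end{thm}

The proof again consists in counting mergers. If $n$ paths with direction $u$ cross the sphere of radius $2^k$, most of them lie within distance $O(2^{k/2})$ of the axis, and about $n^2/k$ mergers occur on this dyadic scale. Since $\sum1/k$ diverges, this is compatible with \eqref{eq:dirbound} only if $n=1$.

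\begin{proof}
Write $Z_r=\Xi_r(u)$, $n(r)=\E\#Z_r\geq1$ and $n_k=n(2^k)$. The sequence $(n_k)$ is nondecreasing, and $\log n_k=o(k)$ by \eqref{eq:dirbound}.

\textbf{Step 1: distance to the axis.} Let $w(r)=\E\sum_{x\in Z_r}|\hat x-u|^2$. The argument leading to \eqref{eq:dirbound} shows that $w(r)\to0$. Let $r\leq R\leq2r$, condition on $\mathcal G_R$, and follow the path from $y\in Z_R$. Until it enters $B(O,R-\log R)$, its direction changes by at most $r^{-1/2}$ on $\Omega_{r/2}$. From then on it is a walker started from a state, and Lemma \ref{lem:fluct} applies down to radius $r/2$. Consequently
\[
\E\sum_{y\in Z_R}|\hat\pi_r(y)-\hat y|^2\leq Cn(R)/r.
\]
Since $Z_r=\pi_r(Z_R)$, Minkowski's inequality gives $\sqrt{w(r)}\leq\sqrt{w(R)}+C\sqrt{n(R)/r}$. By iteration,
\begin{equation}\label{eq:w}
\sqrt{w(r)}\leq C\sum_{i\geq1}\sqrt{2^{-k-i}n_{k+i}}\qquad(2^k\leq r\leq2^{k+1}).
\end{equation}

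\textbf{Step 2: $(n_k)$ is bounded.} Call $k$ \textit{regular} if $n_{k+i}\leq(3/2)^in_k$ for all $i\geq0$. Put $b_k=\max_{i\geq k}(\log n_i-i\log\frac32)$. The difference $b_k-b_{k+1}$ is zero if $k$ is not regular, and at most $\log\frac32$ if it is. As $b_k\sim-k\log\frac32$, the regular integers have density $1$, and the sum of their inverses diverges.

Suppose that $n_k\to\infty$. Let $k$ be large and regular, and let $r\in[2^k,2^{k+1}]$. By \eqref{eq:w}, $w(r)\leq C2^{-k}n_k$. For a suitable constant $B$, the expected number of $x\in Z_r$ with $|\hat x-u|>B2^{-k/2}$ is therefore at most $n_k/2$. For $r^{1/3}\leq\ell\leq\sqrt r/2$, the other points lie in a deterministic region covered by $C_12^k/\ell^2$ sets of diameter $\ell$.

Take $\ell^2=4C_12^k/n_k$, which is in the allowed range because $n_k\to\infty$ and $\log n_k=o(k)$. Then $\E P_r(\ell)\geq n_k/8$. Summing Lemma \ref{lem:loss} over $r=2^k+i\ell^2$, $1\leq i\leq2^k/\ell^2$, we get $n_{k+1}-n_k\geq cn_k^2/k$. Since $n_{k+1}\leq\frac32n_k$,
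\[
\frac1{n_k}-\frac1{n_{k+1}}\geq\frac ck
\]
for all large regular $k$. The left-hand side is summable, a contradiction.

\textbf{Step 3: conclusion.} Now $w(r)\leq C/r$ by \eqref{eq:w}. Assume that two paths have direction $u$ with positive probability. Then $\P(\#Z_r\geq2)\geq2\delta>0$ for large $r$. By Markov's inequality, there is $L$ such that $\E P_r(L\sqrt r/2)\geq\delta$ for large $r$. Lemma \ref{lem:loss} gives $n(r)-n(3r/4)\geq c/\log r$, which contradicts Step 2. Existence is part of Theorem \ref{thm:known}.
\end{proof}

\subsection{A continuum of paths in dimension four and higher}

\begin{thm}\label{thm:many}
Let $d\geq4$. Almost surely, for every $u\in\Sp$, the set of semi-infinite paths with direction $u$ has the cardinality of the continuum, and
\[
\liminf_{r\to\infty}\frac{\log\chi_r(u)}{\log r}\geq\frac{d-3}2.
\]
For each deterministic $u$, this ratio converges a.s. to $(d-3)/2$.
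\end{thm}

We shall build, for all $u$ at once, a diffuse probability measure on the paths with direction $u$. Start a path from a remote point, and reveal $N$ from the origin outwards. The conditional law of the entrance point in $B(O,r)$ is a martingale. Revealing a unit cube changes it by no more than the probability of visiting that cube, up to a constant, and the squares of these probabilities are summable when $m\geq3$. This is analogous to the weak disorder regime of directed polymers \cite{Bo}.

Let $\NN_t=\sigma(N\cap B(O,t))$. For $2r_0\leq r\leq t$ and a one-walker state $S$ of level at least $2t$, put
\[
g_{r,t}(S)=\big(\P_S(\pi_r=x\mid\NN_t)\big)_{x\in N\cap B(O,r)}.
\]
Conditional probabilities given $\NN_t$ are obtained by integrating out $N\setminus B(O,t)$, so they are defined for all $S$ simultaneously. Listing the points of $N$ by increasing norm, we regard $g_{r,t}(S)$ as a square summable sequence, with Hilbert norm $|\cdot|$. We write $g_{r,t}(y)$ when $S=(y;\emptyset)$. The following lemma is proved after the theorem.

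\begin{lem}\label{lem:mart}
Let $0<\alpha<(d-3)/4$ and $p\geq2$. For $t$ large, $2r_0\leq r\leq t$ and $S$ of level at least $4t$,
\[
\E|g_{t,t}(S)|^p+\E|g_{r,2t}(S)-g_{r,t}(S)|^p\leq Ct^{-\alpha p}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:many}]
In Steps 1 and 2, $r$ and $t$ are powers of $2$. Fix $0<\alpha<\alpha'<(d-3)/4$.

\textbf{Step 1: uniformity in the starting point.} We claim that a.s., for all large $t$, all $r\in[2r_0,t]$ and all $y\in\R^d$ with $|y|\geq8t$,
\begin{equation}\label{eq:unif}
|g_{t,t}(y)|\leq t^{-\alpha},\qquad|g_{r,2t}(y)-g_{r,t}(y)|\leq t^{-\alpha}.
\end{equation}
We use the renewals defined in Section \ref{sec:renew}. These are moves $a\to b$ such that the earlier history misses $B(O,|b|)$; the walker then continues from the state $S_{a,b}=(b;B(a,|a-b|))$. Consider the first renewal of $\Gamma_y$ with $|a|<6t$. By Lemma \ref{lem:good}, and Lemma \ref{lem:renew}(i) applied at $\pi_{6t}(y)$, we have $|b|\geq5t$ and $a,b\in N$ outside an event of probability $O(t^{-\infty})$, uniformly in $y$.

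Let $\lambda_y$ be the law of $(a,b)$ restricted to the event that these conditions hold. By Mecke's formula, $\lambda_y$ has density at most $1$. It is carried by
\[
K_t=\{(a,b):5t\leq|b|<|a|<6t,\ |a-b|\leq\log|a|\}.
\]
On this event, the path up to $b$ depends only on $N\setminus B(O,4t)$. So, if $\Delta$ denotes either $g_{t,t}$ or $g_{r,2t}-g_{r,t}$, the Markov property gives
\[
\Delta(y)=\int\Delta(S_{a,b})\,\lambda_y(da\,db)+O(t^{-\infty}),
\]
with an error bound that is deterministic and uniform in $y$. By Jensen's inequality,
\[
\sup_{|y|\geq8t}|\Delta(y)|\leq\Big(\int_{K_t}|\Delta(S_{a,b})|^p\,da\,db\Big)^{1/p}+O(t^{-\infty}).
\]
The integral has expectation at most $Ct^{2d-\alpha'p}$ by Lemma \ref{lem:mart}. For $p$ large, Markov's inequality and the Borel--Cantelli lemma prove \eqref{eq:unif}. Summing the increments, we find that a.s., for all large $r$,
\begin{equation}\label{eq:l2}
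|g_{r,t}(8tu)|\leq Cr^{-\alpha}\qquad\text{for all }t\geq r\text{ and }u\in\Sp.
\end{equation}

\textbf{Step 2: a measure on the paths with direction $u$.} By Lemma \ref{lem:good}, $\P(\Omega_{t/4}^c\mid\NN_t)\to0$ a.s. Fix a configuration with this property, for which \eqref{eq:l2} holds and $\varrho<\infty$. Let $u\in\Sp$ be arbitrary and $t\geq4\varrho$.

A step made from a point of $B(O,t)$ depends only on $N\cap B(O,t)$. Thus, however $N$ is resampled outside $B(O,t)$, the point $\pi_{t/2}(8tu)$ is a vertex of our RST, and its truncated path follows this RST down to radius $\varrho$. Let $\nu_t$ be the conditional law, given $\NN_t$, of the RST path from $O$ to $\pi_{t/2}(8tu)$. By \eqref{eq:straight}, with $\nu_t$-probability tending to $1$, all the vertices $X$ of this path with $|X|\geq\varrho$ satisfy $|\hat X-u|\leq t^{-1/4}+|X|^{-1/4}$.

The tree is locally finite, so a subsequence of $(\nu_t)$ converges on cylinder sets to a probability measure $\nu$ on the compact space of semi-infinite paths. It is carried by the closed set of paths such that $|\hat X-u|\leq|X|^{-1/4}$ whenever $|X|\geq\varrho$. All these paths have direction $u$.

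By \eqref{eq:l2}, the law under $\nu$ of the last vertex in $B(O,r)$ has Hilbert norm at most $Cr^{-\alpha}$. Hence $\nu$ has no atom, and the above closed set has the cardinality of the continuum. Moreover, $\chi_r(u)\geq cr^{2\alpha}$ by the Cauchy--Schwarz inequality.

\textbf{Step 3: the exponent.} Since $\chi_r(u)$ is nondecreasing in $r$ up to the comparison \eqref{eq:compare}, the lower bound follows by letting $\alpha$ increase to $(d-3)/4$. For deterministic $u$, the matching upper bound follows from \eqref{eq:dirbound}, \eqref{eq:compare} and the Borel--Cantelli lemma along powers of $2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mart}]
We use the following spreading estimate, proved in Section \ref{sec:est} for all $d\geq3$. Let $0<\beta<m/2$ and $0<\eps<1/4$. For $r$ large, any one-walker state $S$ of level at least $4r/3$, any $z\in\R^d$ and any $h\geq r^\eps$,
\begin{equation}\label{eq:spread}
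\P_S(|\pi_r-z|\leq h)\leq C(h^2r^{\eps-1})^\beta.
\end{equation}

Let $z$ range over the points of $\Z^d$ with $t-2\log t\leq|z|\leq2t+d$. Put $k(z)=\lceil|z|+5\log t\rceil$, and define
\[
V_z=\{\text{the walker visits }B(z,2\log t)\},\qquad W_z=\{|\pi_{k(z)}-z|\leq t^{2\eps}\}.
\]
The initial history misses $B(O,3t)$. So \eqref{eq:straight}, with the present $\eps$, gives $V_z\cap\Omega_{t/2}\subset W_z$. Moreover, $W_z$ is independent of $\NN_{|z|+3\log t}$. For any $\sigma$-field $\mathcal B_z\subset\NN_{|z|+3\log t}$, it follows that
\[
\|\P_S(V_z\mid\mathcal B_z)\|_p\leq\P_S(W_z)+O(t^{-\infty}).
\]
By \eqref{eq:spread}, $\P_S(W_z)\leq Ct^{(5\eps-1)\beta}$. At most $Ct^{2d\eps}$ events $W_z$ with a given value of $k(z)$ occur together, so $\sum_z\P_S(W_z)\leq Ct^{1+2d\eps}$. Since $m/2-1>2\alpha$, we can choose $\beta$ and $\eps$ such that
\begin{equation}\label{eq:squares}
\sum_z\|\P_S(V_z\mid\mathcal B_z)\|_p^2\leq Ct^{-2\alpha}.
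\end{equation}

Grouping the possible values of $\pi_t$ by unit cubes gives $|g_{t,t}(S)|^2\leq\sum_z\P_S(V_z\mid\NN_t)^2$. The first bound follows from \eqref{eq:squares} and Minkowski's inequality in $L^{p/2}$.

For the second, cut $B(O,2t)\setminus B(O,t)$ into its nonempty intersections $Q_1,Q_2,\dots$ with the unit cubes centred at lattice points $z_1,z_2,\dots$, listed by increasing norm. Let $\FF_i$ be generated by $N$ in $B(O,t)\cup Q_1\cup\dots\cup Q_i$; then $\FF_i\subset\NN_{|z_i|+d}$. Let $I=(\ind_{\{\pi_r=x\}})_{x\in N\cap B(O,r)}$, so that $|I|\leq1$.

The walker does not examine $Q_i$ before it visits $B(z_i,2\log t)$. Hence neither $V_{z_i}$ nor $I\ind_{V_{z_i}^c}$ depends on $N\cap Q_i$, and
\[
|\E_S(I\mid\FF_i)-\E_S(I\mid\FF_{i-1})|\leq2\P_S(V_{z_i}\mid\FF_{i-1}).
\]
These martingale differences add up to $g_{r,2t}(S)-g_{r,t}(S)$. We conclude by \eqref{eq:burk} and \eqref{eq:squares}.
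\end{proof}

\section{Exceptional directions in dimension three}\label{sec:exc}

In this section $d=3$. By Theorem \ref{thm:unique} and Fubini's theorem, the directions shared by several paths a.s. have Lebesgue measure zero. They are nevertheless far more numerous than in the plane.

\begin{thm}\label{thm:exc}
Let $d=3$. Almost surely, the set of directions of infinitely many semi-infinite paths, that is, of $u\in\Sp$ such that $\chi_r(u)\to\infty$, has Hausdorff dimension $2$.
\end{thm}

Keeping a few paths apart over one dyadic scale costs little. We exploit this through a multiplicative martingale and a second moment computation, in the manner of Kahane \cite{K}. The next lemma is proved in Section \ref{sec:est}.

\begin{lem}\label{lem:avoid}
Let $d=3$ and $0<\eta\leq1/8$. Consider two truncated paths built on independent PPPs, started from points of norm at least $2r-1$. Condition on their pasts up to their entrance in $B(O,2r)$, and assume that $|\hat\pi^1_{2r}-\hat\pi^2_{2r}|\geq(2r)^{-1/2-\eta}$. The probability that $|\hat\pi^1_\rho-\hat\pi^2_\rho|<r^{-3/4}$ for some $\rho\in[r,2r]$ is at most $C\eta+o(1)$ as $r\to\infty$, uniformly in the pasts, where $C$ does not depend on $\eta$.
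\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:exc}]
\textbf{Step 1: independent paths.} Consider truncated paths built on independent PPPs. For $r=2^k$ and $n\geq2$, let $E(k,n)$ be the event that, for all distinct $i,i'\leq n$ and all $\rho,\rho'\in[r,2r]$,
\begin{itemize}
\item[(a)] $|\hat\pi^i_\rho-\hat\pi^i_{\rho'}|\leq r^{-9/10}(1+|\rho-\rho'|)^{1/2}$;
\item[(b)] $|\hat\pi^i_\rho-\hat\pi^{i'}_\rho|\geq r^{-3/4}$;
\item[(c)] $|\hat\pi^i_r-\hat\pi^{i'}_r|\geq r^{-1/2-n^{-3}}$.
\end{itemize}
Condition on the paths up to their entrance in $B(O,2r)$, and suppose that (c) holds with $2r$ in place of $r$. Let $k\to\infty$ with $n$ fixed. Then (a) fails with negligible probability, by Lemma \ref{lem:fluct} applied between all pairs of integer radii. Condition (b) fails with probability at most $C/n+o(1)$, by Lemma \ref{lem:avoid}. Condition (c) fails with probability $o(1)$, by \eqref{eq:spread} with $\eps=n^{-3}$.

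We can therefore choose integers $2\leq n_k\leq k$, nondecreasing and tending to infinity, such that $E_k=E(k,n_k)$ has conditional probability $q_k\geq1-\eps_k$ under the above hypothesis, where $\eps_k\to0$ is deterministic. This hypothesis holds on $E_{k+1}$.

Fix large integers $k_0<M$. For $u\in\Sp$, choose measurably $M$ starting points of norm $2^M-1$, whose directions are $2^{-M/2}$-separated and within $2M2^{-M/2}$ of $u$. For $j\geq k_0$, put
\[
Y_u^j=\prod_{j\leq k<M}\frac{\ind_{E_k}}{q_k},
\]
an empty product being $1$. Successive conditioning gives $\E Y_u^j=1$. This variable involves the $i$-th path only up to $\pi^i_{2^k}$, where $k$ is the least integer in $[j,M)$ with $n_k\geq i$. We stop the path there, and discard it if there is no such $k$.

\textbf{Step 2: paths in the same PPP.} If $Y_u^j>0$, the balls $B(X,\log|X|)$ examined by different stopped paths are disjoint. Indeed, suppose that the balls around $\pi^i_\rho$ and $\pi^{i'}_{\rho'}$ meet, with $\rho\geq\rho'$. Then $\rho-\rho'=O(\log\rho)$, and (a) contradicts (b) at radius $\rho$.

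Paths explored one after the other in a single PPP behave as independent paths as long as they examine disjoint regions. So $Y_u^j$ still has mean $1$ when the same function of the trajectories is evaluated on the paths built on $N$, which we do from now on.

By (a), if $Y_u^j>0$ then all the examined balls lie in the cone $\{x:|\hat x-u|\leq2^{-j/3}\}$. Hence $Y_u^j$ depends only on the restriction of $N$ to this cone.

\textbf{Step 3: second moment.} Write $Y_u=Y_u^{k_0}$ and fix $0<\gamma<1$. For $u\neq v$, let $j\geq k_0$ be minimal with $2^{1-j/3}<|u-v|$. Then $Y_u^j$ and $Y_v^j$ are independent, so
\[
\E(Y_uY_v)\leq\prod_{k_0\leq k<j}(1-\eps_k)^{-2}\leq C_\gamma|u-v|^{-\gamma},
\]
with $C_\gamma$ independent of $k_0$ and $M$. Moreover, $\E(Y_uY_v)=1$ if $|u-v|>2^{1-k_0/3}$.

Let $\nu_M$ be the measure with density $Y_u$ with respect to the uniform probability on $\Sp$. Its total mass has mean $1$, and a variance that tends to $0$ as $k_0\to\infty$, uniformly in $M$. Its energy $\iint|u-v|^{2\gamma-2}\nu_M(du)\nu_M(dv)$ has bounded expectation. Given $\delta>0$, we can thus fix $k_0$ and $B$ such that, for each $M$, the mass is at least $1/2$ and the energy at most $B$ with probability at least $1-\delta$.

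With probability at least $1-\delta$, this happens for infinitely many $M$. A subsequential weak limit $\nu$ is then nonzero and has finite energy, so its support has dimension at least $2-2\gamma$. Any $u$ in this support is a limit, along the subsequence, of directions $u_M$ with $Y_{u_M}>0$. For each $k\geq k_0$, the corresponding paths give $n_k$ distinct values of $\pi_{2^k}$, taken in a fixed finite set. Extracting once more, we get $\#\Xi_{2^k}(u)\geq n_k$. By \eqref{eq:compare}, $\chi_r(u)\to\infty$. As $\gamma$ and $\delta$ are arbitrary, the theorem is proved.
\end{proof}

\section{Estimates for one and two paths}\label{sec:est}

It remains to prove Lemmas \ref{lem:fluct}, \ref{lem:good} and \ref{lem:avoid}, Proposition \ref{prop:coal} and inequality \eqref{eq:spread}. Only the definitions of the previous sections are used.

Besides the chains with one or two walkers, we consider \textit{independent pairs}. In such a pair, each walker has its own PPP and its own history, and ignores the other. The walker of largest norm moves, and there is no coalescence. As before, with $R$ the larger norm, both norms are at least $R-\log R$ and all the balls of the histories have centres of norm at least $R$. The arguments of Section \ref{sec:renew} and Lemma \ref{lem:lyap} cover this case, each walker being treated in its own PPP and $H$ standing for the union of the histories in the definition of the front.

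\subsection{Renewals}\label{sec:renew}

The \textit{front} $F$ of a state is the distance from $O$ to $H\cup\{x_1,\dots,x_q\}$, and its \textit{depth} is $M=R-F\leq\log R$. The ball $B(O,F)$ is unexplored. We group the moves into \textit{rounds} of $q$ moves, round $n$ leading from $S_n$ to $S_{n+1}$. The chain is stopped at the first index $\zeta$ at which the walkers have coalesced or the level is at most $r_0$. Put
\[
B_i=B\big((F-1)\hat x_i,1/2\big).
\]
We first note the following fact about a two-walker state.
\begin{itemize}
\item[$(*)$] If $M\leq L$, $|x_1-x_2|\leq L$ and $R$ is large in terms of $L$, then with probability at least $c_L$ the walkers coalesce during the next round, at a point of norm at least $R-L-2$.
\end{itemize}
Indeed, it suffices that $B(x_1,3L+2)$ contain exactly one unexplored point $w$ of $N$, and that $w\in B_1$. The first walker to move jumps to the other one or to $w$. In the latter case the second one also jumps to $w$.

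Let $\kappa\geq1$ be a constant, chosen below. A round is a \textit{renewal} if it starts with $M\leq\kappa$ and each walker $x_i$ jumps into $B_i$. After a renewal, the level is less than $F-1/2$ and the front is at least $F-3/2$. So the depth is at most $1$, and the earlier history plays no further role.

Let $T_0<T_1<\cdots$ be the indices of the renewals, with $T_j=\zeta$ once they are exhausted. Put $\HH_j=\sigma(T_j,S_0,\dots,S_{T_j})$. Given $\HH_j$ and $T_j<\zeta$, the future is the chain started from $S_{T_j}$ and conditioned to begin with a renewal.

Let $s_j$ be the level of $S_{T_j}$ and $u^i_j$ the directions of its walkers, which coincide after coalescence. Let $\Lambda_j$ be the total length of the jumps in rounds $T_j,\dots,T_{j+1}$, and $\Lambda_{-1}$ that in rounds $0,\dots,T_0$.

\begin{lem}\label{lem:renew}
One can choose $\kappa$ and $r_0$ so that the following holds from any state, for all $p\geq1$.
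\begin{itemize}
\item[(i)] $\|\Lambda_{-1}\|_p\leq C_p\log^2R$.
\end{itemize}
Moreover, conditionally on $\HH_j$ and on $T_j<\zeta$:
\begin{itemize}
\item[(ii)] $s_{j+1}\leq s_j-1/2$, $\ \E\Lambda_j^p\leq C_p$ and $\E\exp(c\Lambda_j/\log s_j)\leq C$.
\item[(iii)] If $q=1$, the law of the future trajectory, with its renewal times, is invariant under the orthogonal maps fixing $u^1_j$. If $q=2$ and the walkers are at distance $\Delta$, the law of $(s_{j+1},\Lambda_j,u^1_{j+1},u^2_{j+1})$ restricted to $\{\Lambda_j<\Delta/2\}$ is unchanged when each $u^i_{j+1}$ is replaced by $g_iu^i_{j+1}$, for any orthogonal maps $g_i$ fixing $u^i_j$.
\item[(iv)] If $s_j\geq2r_0$, and $\Delta\geq C$ when $q=2$, then $\P(|u^1_{j+1}-u^1_j|\geq c/s_j,\ \Lambda_j\leq C)\geq c$.
\end{itemize}
\end{lem}

\begin{proof}
A jump of length $\rho$ from $x$ lowers the front by $\xi=(\rho-M)^+$. If $\xi>t$, then $M+t<\log R$ and the unexplored lens $B(x,M+t)\cap B(O,F)$ is empty. This lens has thickness $t$ and is bounded by spheres of radii at least $M+t$. Hence, given the past,
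\begin{equation}\label{eq:front}
\P(\xi>t)\leq\exp\big(-ct\,(t(M+t))^{m/2}\big).
\end{equation}

Let $M'$ and $R'$ be the depth and level after one round. Then $M'-M=\xi_1+\xi_2-(R-R')$, with $\xi_2=0$ if $q=1$. By \eqref{eq:front}, $e^{M'-M}$ is bounded in $L^2$. Let $M\to\infty$. Then $\xi_1\to0$ in probability. So does $\xi_2$ on the event that the intermediate depth is at least $M/2$, while outside this event $M'-M\leq\xi_2-M/2$. By Lemma \ref{lem:progress} in the appendix, with probability at least $c_0^2$ the walkers coalesce or $R-R'\geq1/4$. Therefore there are $\kappa$ and $b<1$, independent of the large constant $r_0$, such that
\[
\E(e^{M'};\text{ no coalescence})\leq be^M\qquad\text{if }M>\kappa.
\]

Take $r_0$ large in terms of $\kappa$. If $M\leq\kappa$, then $\E e^{M'}\leq C$, and the round is a renewal or ends in coalescence with probability at least $c$. For two interacting walkers at distance at most $2\kappa+4$, this is $(*)$. In all other cases, a renewal occurs if each ball $B(x_i,\kappa+2)$ contains exactly one unexplored point and this point lies in $B_i$. Call this event $E$.

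It follows that, for a large constant $B$ and some $b'<1$, from every state,
\[
\E(e^{M'}+B;\text{ no renewal, no coalescence})\leq b'(e^M+B).
\]
Thus $\P(T_0>n)\leq Ce^{M-cn}$. Since $M$ and all the jump lengths are at most $\log R$, this gives (i).

The jumps of a renewal have bounded length and leave a depth at most $1$. So $T_{j+1}-T_j$ has an exponential tail, which gives the exponential moment in (ii). The $k$-th jump after the renewal has length at most $1+\xi_1+\dots+\xi_k$, whose $L^{2p}$ norm is at most $C_pk$. By H\"older's inequality, $\|\Lambda_j\|_p\leq C+\sum_kC_pke^{-ck/p}$. This proves (ii).

For (iii) with $q=1$, apply the orthogonal map to $N\cap B(O,F)$ and leave the other points fixed. This preserves the law of $N$, the distances to $x_1$ and the ball $B_1$. It therefore preserves the event that the first round is a renewal. On this event, the whole trajectory is replaced by its image. The renewal times are unchanged, since the later fronts are determined by the new balls.

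When $q=2$, apply $g_i$ to $N\cap B(O,F)\cap B(x_i,\Delta/2)$ for $i=1,2$. These two regions are disjoint and invariant. On $\{\Lambda_j<\Delta/2\}$, up to the end of round $T_{j+1}$, the closed balls that determine the jumps of walker $i$ lie in $B(x_i,\Delta/2)$. Each trajectory is thus replaced by its image. The norms and the jump lengths are unchanged, and so are the order of the moves and the renewal times. The inverse transformation is of the same type, which proves (iii).

Finally, given $E$, the first walker lands uniformly in $B_1$. With probability at least $c$, it lands at distance at least $1/4$ from its axis and the next round is again a renewal. This proves (iv).
\end{proof}

\subsection{One path}

Here $q=1$. We write $u_j=u_j^1$, and $J$ is the first index with $s_J<r$.

\begin{proof}[Proof of Lemma \ref{lem:fluct}]
The $s_j$ are $1/2$-separated, so
\[
\sum_{j<J}s_j^{-2}\leq v:=r^{-2}+2(1/r-1/R)\qquad\text{and}\qquad\sum_{j<J}s_j^{-p}\leq v^{p/2}.
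\]
We have $|u_{j+1}-u_j|\leq2\Lambda_j/s_j$. By Lemma \ref{lem:renew}(iii),
\[
\E(u_{j+1}-u_j\mid\HH_j)=-\tfrac12\E(|u_{j+1}-u_j|^2\mid\HH_j)\,u_j.
\]
The total drift up to $J$ is thus at most $Cv$, and \eqref{eq:burk} gives $\|\max_{j\leq J}|u_j-u_0|\|_p\leq C_p\sqrt v$. The positions between renewals add at most $2\Lambda_{-1}/R+2\max_{0\leq j<J}\Lambda_j/s_j$. By Lemma \ref{lem:renew}(i) and (ii), this has $L^p$ norm at most $C_p(r^{-1}\log^2r+\sqrt v)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:good}]
The set $B(y,\log|y|)\cap B(O,|y|)$ contains a ball of diameter $\log|y|$. If it misses $N$ for some $|y|\geq r$, then so does $B(z,\frac14\log|z|)$ for some $z\in\Z^d$ with $|z|\geq r/2$. This has negligible probability.

Next use Mecke's formula and Lemma \ref{lem:fluct} with $p$ large. Outside an event of negligible probability, for all $y\in N$ with $|y|\geq r/2$ and all integers $k\in[|y|/5,|y|]$, the vertices $X$ of $\Gamma_y$ with $|X|\geq k$ satisfy
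\[
|\hat X-\hat y|\leq k^{\eps/2-1}(1+|y|-k)^{1/2}.
\]
This gives \eqref{eq:straight}, with a factor $c|X|^{\eps/2}$ to spare, when $y\in N$ and $|y|\leq4|X|$. If $|y|>4|X|$, cut the path at the points $\pi_{2^i|X|}(y)$, which belong to $N$, and sum a geometric series. If $y\notin N$, the first step leads to $N$ and changes the direction by at most $2\log|y|/|y|$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:spread}]
We may assume that $h\leq\sqrt r$, that $z\neq O$ and, by the Markov property, that $5r/4\leq R\leq4r/3$. Then $J\leq r$. Put $\delta_j=1-u_j\cdot u_{j+1}$.

Up to a negligible probability, $\Lambda_j\leq r^{\eps/2}$ for $-1\leq j<J$. In this case $J\geq r^{1-\eps/2}/5$, and $|\pi_r-z|\leq h$ implies $|u_J-\hat z|\leq Ch/r$. By Lemma \ref{lem:renew}(iv) and Azuma's inequality we also have, up to a negligible probability,
\begin{equation}\label{eq:deltas}
\max_{j<J}\delta_j\leq2r^{\eps-2},\qquad\sum_{j<J}\delta_j\geq r^{-1-\eps}.
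\end{equation}

Condition on a sequence $(s_j,\delta_j)_{j\geq0}$ satisfying \eqref{eq:deltas}. By Lemma \ref{lem:renew}(iii), given also $u_0,\dots,u_j$,
\[
u_{j+1}=(1-\delta_j)u_j+(2\delta_j-\delta_j^2)^{1/2}\omega,
\]
where $\omega$ is uniform on the unit sphere of $u_j^\perp$. Put $w_j=1-u_j\cdot\hat z$. The projection of $\hat z$ on $u_j^\perp$ has squared norm at most $2w_j$. Comparing moments with those of a Gaussian variable, we get $\E e^{t\,\omega\cdot\hat z}\leq e^{t^2w_j/m}$. Hence, for $\lambda>0$,
\begin{equation}\label{eq:laplace}
\E(e^{-\lambda w_{j+1}}\mid u_0,\dots,u_j)\leq e^{-\lambda\delta_j}\exp\big(-\lambda(1-\delta_j-2\lambda\delta_j/m)w_j\big).
\end{equation}

Define $\lambda_J=r^2/h^2$ and $1/\lambda_j=1/\lambda_{j+1}+\delta_j/\beta$. By \eqref{eq:deltas}, $\lambda_{j+1}\delta_j\to0$ and $\lambda_j\to\infty$ as $r\to\infty$, uniformly in $j$. Since $1/\beta>2/m$, for $r$ large,
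\[
1-\delta_j-\frac{2\lambda_{j+1}\delta_j}m\geq\frac1{1+\lambda_{j+1}\delta_j/\beta}=\frac{\lambda_j}{\lambda_{j+1}},\qquad e^{-\lambda_{j+1}\delta_j}\leq\Big(\frac{\lambda_j}{\lambda_{j+1}}\Big)^\beta.
\]
Iterating \eqref{eq:laplace}, we obtain $\E e^{-\lambda_Jw_J}\leq(\lambda_0/\lambda_J)^\beta\leq(\beta h^2r^{\eps-1})^\beta$. Finally, $|u_J-\hat z|\leq Ch/r$ implies $\lambda_Jw_J\leq C$.
\end{proof}

\subsection{Two paths}

Put $\theta_j=|u^1_j-u^2_j|$. Let $G(t)=t^{-\nu}K_\nu(t)$, where $\nu=m/2-1$ and $K_\nu$ is the modified Bessel function. Up to a constant, $G$ is the Green function of $1-\Delta$ in $\R^m$. It is positive and decreasing, $G(t)\sim ct^{-(m-1)/2}e^{-t}$ at infinity, and $G(1/\ell)\asymp1/\varphi(\ell)$ for $\ell\geq2$. The relation $-G'/G=(m-2)/t+K_{\nu-1}/K_\nu$ and Bessel's equation give
\begin{equation}\label{eq:G}
G''+\frac{m-1}tG'=G,\qquad\frac{t|G'|}G\geq m-2,\qquad|G^{(k)}|\leq C(1+1/t)^kG\quad(k\leq3).
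\end{equation}
In particular,
\begin{equation}\label{eq:ratio}
G(t)\leq(t'/t)^Ce^{C(t'-t)}G(t')\qquad(0<t\leq t').
\end{equation}
With $\bar\theta_j=\max\{\theta_j,4/s_j\}$, define
\[
\Phi_j^\pm(\mu)=\exp\Big(-a_\pm\mu^2\Big(\frac1{s_j}-\frac1{s_0}\Big)\Big)\,G(\mu\bar\theta_j)\,\big(1\pm(s_j\bar\theta_j)^{-1/2}\big).
\]
The last factor lies in $[1/2,3/2]$. Its role is to absorb the interaction between the walkers.

\begin{lem}\label{lem:lyap}
There are positive constants $a_\pm,\mu_*,\theta_*$ and $K\geq10$ such that, on the event $\{T_j<\zeta,\ s_j\theta_j\geq K,\ \mu_*\leq\mu\leq s_j/\log^2s_j\}$,
\[
\E(\Phi_{j+1}^-(\mu)\mid\HH_j)\leq\Phi_j^-(\mu),
\]
and, if moreover $\theta_j\leq\theta_*$, $\ \E(\Phi_{j+1}^+(\mu)\mid\HH_j)\geq\Phi_j^+(\mu)$.
\end{lem}

We first derive the remaining statements from this lemma. The stopping indices below are bounded, because $s_j$ decreases by at least $1/2$ at each step.

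\begin{proof}[Proof of Proposition \ref{prop:coal}]
(ii) Take $\mu=\sqrt r$, and let $J$ be the first index with $s_J<r$ or $s_J\theta_J<K$. If the walkers coalesce outside $B(O,r)$, then $s_J\geq r$ and $\Phi_J^-(\mu)\geq cG(K/\sqrt r)$. By optional stopping, the probability of this event given $\HH_0$ is at most
\[
\min\{1,\,C\varphi(\sqrt r)\,G(\sqrt r\,\theta_0)\}.
\]
As $R\to\infty$, $\theta_0\to|U_1-U_2|$ in probability by Lemma \ref{lem:renew}(i). Since $G(|\cdot|)$ is integrable on $\R^m$, we have $\E G(\sqrt r|U_1-U_2|)\leq Cr^{-m/2}$. Finally, $\varphi(\sqrt r)r^{-m/2}\asymp1/\psi(r)$.

(i) With probability tending to $1$, $\Lambda_{-1}\leq\ell$, and then $s_0\geq R-\ell$ and $\theta_0\leq L'\ell/R$, where $L'=3(L+1)$. Condition on $\HH_0$ and assume these two bounds. For a large $\lambda$ depending on $L$, put
\[
\mu=R/\ell,\quad\tau_j=\mu^2(1/s_j-1/s_0),\quad\eta=3e^{-(a_+\lambda^2-a_-)/4},\quad\Psi_j=\Phi_j^+(\lambda\mu)-\eta\,\Phi_j^-(\mu).
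\]
We have $\mu\bar\theta_0\leq L'$. By \eqref{eq:ratio}, we can fix $\lambda$ so that
\[
\Psi_0\geq(\lambda^{-C}e^{-C\lambda L'}-\eta)\,G(\mu\bar\theta_0)\geq c_L>0.
\]

Let $J$ be the first index with $\tau_J>1/4$, $\theta_J>\theta_*$ or $s_J\theta_J<K$. As long as $\tau_j\leq1/4$, we have $s_j\geq s_0-\ell^2/4\geq R/2$. So Lemma \ref{lem:lyap} applies for $R$ large, and $(\Psi_{j\wedge J})$ is a submartingale.

If $\tau_J>1/4$, then $\Psi_J\leq0$ by the choice of $\eta$. If $\theta_J>\theta_*$, then $\Psi_J\leq0$ for $R$ large, because $G(\lambda t)/G(t)\to0$ as $t\to\infty$. In all cases, $\Psi_J\leq\frac32G(1/\ell)\leq C/\varphi(\ell)$. Hence, with probability at least $c_L\varphi(\ell)$,
\[
s_J\theta_J<K\qquad\text{and}\qquad s_J\geq R-\ell-\ell^2/4.
\]
On this event, either the walkers have coalesced or round $T_J$ is a renewal. In the latter case, at the stopping time $T_J+1$, the depth and the distance between the walkers are bounded by a constant. We conclude with $(*)$.
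\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:avoid}]
Run the two paths as an independent pair from their entrance in $B(O,2r)$. Let $J$ be the first index with $s_J<r$ or $\theta_J\leq2r^{-3/4}$. Up to a negligible probability, $\Lambda_j\leq r^{1/10}$ for $-1\leq j<J$, and $\theta_0\geq r^{-1/2-\eta}/4$. Optional stopping for $\Phi^-(\sqrt r)$ gives
\[
\P(s_J\geq r)\leq C\,\frac{G(r^{-\eta}/4)}{G(2r^{-1/4})}+o(1)\leq C\eta+o(1).
\]
Suppose that $s_J<r$ and let $\rho\in[r,2r]$. When the level first falls below $\rho$, the walkers are at $\pi^1_\rho$ and $\pi^2_\rho$. They are then within $r^{1/10}$ of their initial positions, or of their positions at some $T_j$ with $j<J$. So their directions differ by at least $r^{-3/4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lyap}]
Work conditionally on $\HH_j$. Drop the index $j$, and use primes for the index $j+1$. Put
\[
D=s\theta,\qquad\sigma=\frac\mu s+\frac1D,\qquad\mathcal E=\Big\{\Lambda\leq\frac1{20\sigma}\Big\},\qquad f(t)=G(\mu t)\big(1\pm(st)^{-1/2}\big).
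\]
The number $\sigma$ is as small as we wish when $K$ and $\mu_*$ are large. By Lemma \ref{lem:renew}(ii), $\P(\mathcal E^c)\leq C\sigma^6$. We have $1/2\leq s-s'\leq\Lambda$, and the directions move by geodesic increments $v_1,v_2$ with $|v_1|+|v_2|\leq10\Lambda/s$.

\textbf{Step 1: expansion on $\mathcal E$.} The walkers are at distance at least $D/2$, so Lemma \ref{lem:renew}(iii) applies on $\mathcal E$. On this event, $s'\geq9s/10$ and $|v_1|+|v_2|\leq\frac12\min\{\theta,1/\mu\}$. In particular $\bar\theta'=\theta'$. By \eqref{eq:G} and \eqref{eq:ratio}, along the two geodesics the derivatives of order $k\leq3$ of $(u^1,u^2)\mapsto f(|u^1-u^2|)$ are at most $C(s\sigma)^kf(\theta)$.

Expand this function to second order. By symmetry, the linear and mixed terms have mean zero on $\mathcal E$, and each $v_i$ has a scalar covariance matrix. Thus
\begin{equation}\label{eq:taylor}
\E(f(\theta');\mathcal E)=f(\theta)+\frac b{s^2}\,\mathcal Lf(\theta)+O(\sigma^3f(\theta)),\qquad b=\frac{s^2}{2m}\E(|v_1|^2+|v_2|^2;\mathcal E).
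\end{equation}
Here $c\leq b\leq C$ by Lemma \ref{lem:renew}(ii) and (iv), and $\mathcal L$ is the Laplacian of $\Sp$ acting on functions of the chordal distance:
\[
\mathcal Lf=\Big(1-\frac{\theta^2}4\Big)f''+\Big(\frac{m-1}\theta-\frac{2m-1}4\theta\Big)f'=f''+\frac{m-1}\theta f'+O\big((1+\mu\theta)^2f\big).
\]
A direct computation using \eqref{eq:G} gives
\begin{equation}\label{eq:lap}
\frac1{s^2}\Big(f''+\frac{m-1}\theta f'\Big)=\frac{\mu^2}{s^2}f\pm D^{-5/2}G(\mu\theta)\Big[\frac{\mu\theta|G'(\mu\theta)|}{G(\mu\theta)}+\frac54-\frac m2\Big],
\end{equation}
and the bracket is at least $m/2-3/4\geq1/4$. Note also that $\sigma^3\leq4(\mu/s)^3+4D^{-3}$.

\textbf{Step 2: the supermartingale.} On $\mathcal E^c$ we use \eqref{eq:ratio} and $\bar\theta'\geq4/s$, which give
\[
G(\mu\bar\theta')\leq(1+3\Lambda)^Ce^{C\mu\Lambda/s}G(\mu\theta).
\]
As $\mu/s\leq1/\log^2s$, the prefactor is bounded in $L^2$ by Lemma \ref{lem:renew}(ii). Hence $\E(G(\mu\bar\theta');\mathcal E^c)\leq C\sigma^3f(\theta)$. Moreover $1/s'-1/s\geq1/(2s^2)$, and replacing $s'$ by $s$ increases $1-(s'\theta')^{-1/2}$. So \eqref{eq:taylor} and \eqref{eq:lap} yield
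\[
\frac{\E\Phi_{j+1}^-}{\Phi_j^-}\leq e^{-a_-\mu^2/(2s^2)}\Big(1+C\frac{\mu^2}{s^2}-cD^{-5/2}+C\sigma^3\Big).
\]
This is at most $1$ when $K$ and $a_-$ are large.

\textbf{Step 3: the submartingale.} Since $\Phi^+\geq0$, we may discard $\mathcal E^c$. On $\mathcal E$ we have $1/s'-1/s\leq2\Lambda/s^2$ and $f(\theta')\leq Cf(\theta)$, and replacing $s'$ by $s$ decreases $1+(s'\theta')^{-1/2}$. If $\theta_*$ is small and $\mu_*$ is large, the error term in $\mathcal Lf$ is at most $\mu^2f/2$. Therefore
\[
\frac{\E\Phi_{j+1}^+}{\Phi_j^+}\geq1+c\frac{\mu^2}{s^2}+cD^{-5/2}-C\sigma^3-Ca_+\frac{\mu^2}{s^2}.
\]
This is at least $1$ when $K$ and $\mu_*$ are large and $a_+$ is small.
\end{proof}

\section{Open questions}\label{sec:open}

Theorem \ref{thm:count} determines $\chi_r$ up to constants. We expect $\chi_r/\psi(r)$ to converge a.s. to a deterministic limit. In dimension $3$, our construction gives directions with infinitely many paths, and we do not know whether some directions have uncountably many. For $d\geq4$, the lower bound on $\chi_r(u)$ holds for all directions simultaneously, whereas the upper bound is proved for a deterministic direction. We conjecture that it too holds for all directions at once.

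\appendix
\section{Appendix: radial progress of a walker}

The following lemma plays the role of the stochastic domination argument of \cite{GS1}.

\begin{lem}\label{lem:progress}
There is $c_0=c_0(d)>0$ such that, from any state of large enough level, with probability at least $c_0$ the next move is a coalescence or lowers the norm of the moving walker by at least $1/4$.
\end{lem}

\begin{proof}
Let $x$ be the moving walker, $R=|x|$ and $e=-\hat x$. It suffices to consider the jump $Y$ that it would make in the absence of the other walker. Either $Y=(\log R)e$, which is favourable, or $Y$ belongs to
\[
U=\{y:|y|<\log R,\ x+y\in B(O,R)\setminus H\}.
\]
On $U$, the density of $Y$ is $\exp(-\mathrm{Vol}(U\cap B(O,|y|)))$, a function of $|y|$ only. Also, $\P(|Y|\geq1)\geq\exp(-\mathrm{Vol}(B(O,1)))$.

Let $1\leq|y|<\log R$, and let $\alpha$ be the angle between $y$ and $e$. If $\alpha\leq\pi/3$, then $|x+y|^2\leq R^2-R|y|+|y|^2$, so $|x+y|\leq R-1/4$. If $y\in U$ and $\alpha>\pi/3$, then $\alpha<\pi/2$. Let $\tilde y$ be obtained by rotating $y$ towards $e$ through the angle $\pi/6$. The components orthogonal to $e$ satisfy $y^\perp=\lambda\tilde y^\perp$, with $2/\sqrt3\leq\lambda\leq\sqrt3$. The map $y\mapsto\tilde y$ is injective, preserves norms, and has Jacobian $\lambda^{2-d}\geq2^{-d}$. If we show that $\tilde y\in U$, the lemma follows with $c_0=\exp(-\mathrm{Vol}(B(O,1)))/(1+2^d)$.

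Suppose on the contrary that $x+\tilde y$ lies in a ball $B(x+z,\rho)$ of $H$. Then $|z|\leq\log R+\log(R+|z|)$, so $|z|\leq3\log R$. From $|x+z|\geq R$ we get
\[
z\cdot e\leq|z|^2/(2R)\leq1/20.
\]
Since $x\notin H$, we have $|\tilde y-z|<\rho\leq|z|$. Hence $\tilde y\cdot z>|y|^2/2\geq|y|/2$, and $\tilde y^\perp\cdot z\geq9|y|/20$. As $0\leq(\tilde y-y)\cdot e\leq|y|$,
\[
(y-\tilde y)\cdot z\geq\Big(\frac2{\sqrt3}-1\Big)\frac{9|y|}{20}-\frac{|y|}{20}>0.
\]
Thus $|y-z|<|\tilde y-z|<\rho$, that is, $x+y\in H$. This contradicts $y\in U$.
\end{proof}

\end{document}
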